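\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\mm}{\mathbf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal correlation orders]{Optimal correlation orders \\ for necklaces and periodic point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subset of a finite cyclic group is determined, up to translation, by its correlations of order at most four. This settles a conjecture of Pebody on the necklace reconstruction problem. More generally, order $2r+2$ suffices in every finite abelian group of rank $r$, and order $4r+4$ suffices when a pattern is not distinguished from its image under inversion. Both bounds are optimal for every $r$. The proof writes correlations as invariant monomials in the harmonic components and uses quadratic covariants to align two sets one prime at a time. We deduce optimal orders for periodic point sets in any dimension and for planar sets under $\SO(2)$ and $\OO(2)$. For planar sets under rigid motions, the known bound of $18$ is lowered to $7$.
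\end{abstract}

\maketitle

\begin{scriptsize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{scriptsize}

\section{Introduction}
\label{sec:intro}

When the position of an object is unknown, only its invariants can be measured. For a set of points, the most accessible invariants are its \emph{correlations}, which count how often each small pattern occurs in it. The list of these counts, for patterns of at most $k$ points, is called the \emph{$k$-deck}. Such data arise in X-ray crystallography~\cite{Pat44,GM95}, in the estimation of binary signals from noisy shifted copies~\cite{APS17}, and in the description of atomic environments~\cite{Poz20}. In each case, one wants to know which order $k$ is needed to recover the set.

Order two is not enough, as Patterson's homometric sets show~\cite{Pat44}. Order three is enough when no Fourier coefficient vanishes, and generic recovery from low order moments is still being extended to new models~\cite{BKBE26,WW26}. The difficulty lies in recovering \emph{every} set, including those with many vanishing Fourier coefficients.

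For subsets of $\ZZ_n$ under translation, this is the \emph{necklace reconstruction problem}. Alon, Caro, Krasikov and Roditty~\cite{ACKR89} obtained a bound of order $\log_2 n$. Radcliffe and Scott~\cite{RS98} showed that order $3$ suffices when $n$ is prime, and gave a general bound proportional to the number of prime divisors of $n$. Gr\"unbaum and Moore~\cite{GM95} and Pebody~\cite{Peb04} proved that order $6$ always suffices. Their arguments apply to multisets, for which $6$ is optimal, and~\cite{Peb04} solves the multiset problem in every finite abelian group.

For sets, the answer has remained incomplete. Keleti and Kolountzakis~\cite{KK06} found all $n$ for which order $3$ suffices. Pebody~\cite{Peb07} determined the exact order for odd $n$, where it never exceeds $4$, and conjectured that it equals $4$ for every even $n\ge 12$ (see also~\cite{Man11}). To our knowledge, $6$ was still the best bound valid for all even $n$. When reflections are allowed, order $12$ is known to suffice, while order $4$ fails in $\ZZ_{36}$~\cite{Man11}. In the plane, Pebody, Radcliffe and Scott~\cite{PRS03} showed that finite sets are determined up to a rigid motion by their $18$-decks.

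In this paper, we prove Pebody's conjecture and its analogue in every rank.
\begin{itemize}
\item In a finite abelian group of rank $r$, the $(2r+2)$-deck determines every subset up to translation.
\item If patterns and sets are also identified with their images under $x\mapsto -x$, order $4r+4$ suffices.
\item For every $r\ge1$, neither bound can be lowered.
\end{itemize}
The first statement cannot follow from a result on multisets, since these may require order $3r+3$ (remark~\ref{rem:multisets}).

Our starting point is the method used by Desmorat, Olive, Auffray, Desmorat and Kolev~\cite{DOADK} for two-dimensional constitutive tensors. After a harmonic decomposition, the rotation invariants are monomials whose exponents solve a linear Diophantine equation. Covariants are treated on the same footing as invariants, and reflections are handled through real parts and products of two imaginary parts. We combine this with the Galois action on Fourier coefficients, a tool already used in~\cite{GM95,RS98,Peb04}. The new steps are to align two sets using only \emph{quadratic covariants whose weight has prime power order}, and to remove the remaining ambiguities by integrality at the primes $2$ and $3$.

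The paper is organized as follows. Decks are defined in section~\ref{sec:decks}, and the harmonic decomposition is set up in section~\ref{sec:harmonic}. Section~\ref{sec:invariants} introduces the invariants and covariants that we need. The main theorems appear in section~\ref{sec:main}. They rest on an alignment procedure, which is carried out in section~\ref{sec:alignment}. Section~\ref{sec:applications} treats necklaces, crystals and planar sets. The examples proving optimality are built in the appendix.

\section{Configurations and their decks}
\label{sec:decks}

Let $G$ be an abelian group. It is convenient to handle several subsets at once.

\begin{defn}
A \emph{configuration} on $G$ is a finite family $f=(f_c)$ of finitely supported functions $f_c\colon G\to\{0,1\}$. The index $c$ is called a \emph{colour}. The \emph{correlation of order $k$} of $f$ is
\begin{equation*}
M_f(c_1,x_1;\dotsc;c_k,x_k):=\sum_{t\in G}f_{c_1}(x_1+t)\dotsm f_{c_k}(x_k+t).
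\end{equation*}
The \emph{$k$-deck} of $f$ is the family of its correlations of orders $1,\dotsc,k$.
\end{defn}

Two configurations which are compared always have the same set of colours. Translations and the inversion act on all colours simultaneously, by
\begin{equation*}
(\tau_tf)_c(x):=f_c(x-t),\qquad f^-_c(x):=f_c(-x).
\end{equation*}
The \emph{symmetric $k$-deck} of $f$ is the family of the functions $M_f+M_{f^-}$ of orders $1,\dotsc,k$.

\begin{rem}
A finite set $A\subset G$ is a configuration with one colour. Its correlation at $(x_1,\dotsc,x_k)$ counts the elements of $A^k$ which are translates of this tuple. Knowing the $k$-deck of $A$ thus amounts to knowing the multiset of translation classes of its subsets with at most $k$ elements. The symmetric deck has the same meaning for the group of maps $x\mapsto t\pm x$.
\end{rem}

\begin{defn}
Let $G$ be finite. Its \emph{reconstruction number} $\rho(G)$ is the least $k$ such that any two subsets with the same $k$-deck are translates. We denote by $\rho^{\pm}(G)$ the least $k$ such that any two subsets with the same symmetric $k$-deck are related by a map $x\mapsto t\pm x$.
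\end{defn}

\section{Harmonic decomposition on a finite abelian group}
\label{sec:harmonic}

Up to the end of section~\ref{sec:alignment}, $G$ is finite, of exponent $N$. Its \emph{rank} is the least number of elements needed to generate it. The character group $\Gh$, which has the same rank, is written additively, so that $(\chi+\chi')(x)=\chi(x)\chi'(x)$. For a prime $p$, we write
\begin{equation*}
G=G_p\oplus G_{p'},\qquad \Gh=\Gh_p\oplus\Gh_{p'},\qquad \chi=\chi_p+\chi_{p'},
\end{equation*}
where $G_p$ is a $p$-group and $|G_{p'}|$ is prime to $p$.

A \emph{mode} is a pair $s=(c,\chi)$ made of a colour and a character. Its \emph{weight} is $w(s):=\chi$. The \emph{harmonic components} of a configuration and the inversion formula are
\begin{equation}\label{eq:fourier}
z_s(f):=\sum_{x\in G}f_c(x)\chi(x),\qquad f_c(x)=\frac1{|G|}\sum_{\chi\in\Gh}z_{c,\chi}(f)\,\chi(-x).
\end{equation}
For $a\in\ZZ_N^\times$, set $as:=(c,a\chi)$, and let $\sigma_a$ be the automorphism of $\QQ(e^{2\pi i/N})$ which raises each $N$-th root of unity to the power $a$. Since $f$ has rational values,
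\begin{equation}\label{eq:actions}
z_s(\tau_tf)=\chi(t)z_s(f),\qquad z_{as}(f)=\sigma_a\bigl(z_s(f)\bigr),\qquad z_s(f^-)=z_{-s}(f)=\overline{z_s(f)}.
\end{equation}

Given $\Psi\subset\Gh_{p'}$, let $\Pi_\Psi f_c$ be the function obtained by keeping, in the inversion formula, only the terms with $\chi_{p'}\in\Psi$.

\begin{lem}\label{lem:integrality}
If a value of $\Pi_\Psi f_c$ is rational, then its denominator is prime to $p$.
\end{lem}

\begin{proof}
By orthogonality of characters,
\begin{equation*}
|G_{p'}|\,(\Pi_\Psi f_c)(x)=\sum_{\psi\in\Psi}\ \sum_{y\in G_{p'}}f_c(x+y)\psi(y).
\end{equation*}
The right-hand side is an algebraic integer. If it is rational, it is an integer.
\end{proof}

\section{Invariant theory of configurations}
\label{sec:invariants}

\subsection{Invariant monomials}

A monomial $\mm=z_{s_1}\dotsm z_{s_k}$ is called \emph{invariant} if
\begin{equation}\label{eq:diophantine}
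w(s_1)+\dotsb+w(s_k)=0\quad\text{in }\Gh .
\end{equation}
This is the counterpart, for a finite group, of the Diophantine equation of~\cite{DOADK}. The following dictionary is classical (see~\cite{AK62}).

\begin{lem}\label{lem:dictionary}
Two configurations $f$, $g$ have the same $k$-deck if and only if $\mm(f)=\mm(g)$ for every invariant monomial $\mm$ of degree at most $k$. They have the same symmetric $k$-deck if and only if $\Re\mm(f)=\Re\mm(g)$ for all these monomials.
\end{lem}

\begin{proof}
Let $s_i=(c_i,\chi_i)$ for $1\le i\le j$. The Fourier transform of the correlation of order $j$ is
\begin{equation*}
\sum_{x_1,\dotsc,x_j}M_f(c_1,x_1;\dotsc;c_j,x_j)\prod_i\chi_i(x_i)=\Bigl(\sum_{t\in G}\prod_i\chi_i(-t)\Bigr)\prod_iz_{s_i}(f).
\end{equation*}
The sum over $t$ is $|G|$ if $\sum_i\chi_i=0$, and $0$ otherwise. This gives the first assertion. The second follows since $\mm(f^-)=\overline{\mm(f)}$.
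\end{proof}

\begin{exa}\label{ex:Z6}
In $\ZZ_6$, the invariant monomials in $z_1$ and $\overline{z}_1$ are generated by $|z_1|^2$, $z_1^6$ and $\overline{z}_1^{\,6}$. Those of degree at most $5$ carry no information on the argument of $z_1$. Any proof that order $4$ suffices for sets must therefore show that other harmonic components are present. This is the role of lemma~\ref{lem:companion}.
\end{exa}

\subsection{Quadratic covariants}
\label{subsec:covariants}

Assume that $G$ has rank at most $r$, where $r\ge1$, and let $f$, $g$ have the same $(2r+2)$-deck. The monomials $z_sz_{-s}=|z_s|^2$ are invariant, so $f$ and $g$ have the same \emph{spectrum}
\begin{equation*}
\Sigma:=\{s;\ z_s(f)\neq0\},
\end{equation*}
and the ratios $\xi(s):=z_s(g)/z_s(f)$, for $s\in\Sigma$, have modulus one. By~\eqref{eq:actions}, $\Sigma$ is stable under $\ZZ_N^\times$, and
\begin{equation}\label{eq:galois-xi}
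\xi(as)=\sigma_a\bigl(\xi(s)\bigr).
\end{equation}

The product $z_s\overline{z}_{s'}$ is a \emph{covariant}: a translation by $t$ multiplies it by the value at $t$ of the character $w(s)-w(s')$. We only use those for which this character has prime power order.

\begin{defn}
Let $p$ be a prime. A \emph{$p$-pair} is a pair $(s,s')\in\Sigma^2$ such that $w(s)-w(s')\in\Gh_p$. Its \emph{weight} is $w(s)-w(s')$ and its \emph{phase} is $\xi(s)/\xi(s')$. The set of weights of $p$-pairs is denoted by $Y_p$.
\end{defn}

\begin{lem}\label{lem:phase}
The phase of a $p$-pair depends only on its weight $y$. Denoting it by $\theta_p(y)$, we have $Y_p=-Y_p$ and $\theta_p(-y)=\theta_p(y)^{-1}$. Moreover, for $y_1,\dotsc,y_j\in Y_p$ with $j\le r+1$,
\begin{equation}\label{eq:short}
y_1+\dotsb+y_j=0\quad\Longrightarrow\quad\theta_p(y_1)\dotsm\theta_p(y_j)=1.
\end{equation}
\end{lem}

\begin{proof}
Take $j\le r+1$ pairs $(s_i,s_i')$ whose weights add up to zero. The monomial $\prod_iz_{s_i}z_{-s_i'}$ is invariant, has degree at most $2r+2$, and does not vanish at $f$. By lemma~\ref{lem:dictionary}, it has the same value at $g$, so the product of the phases is $1$. Exchanging the two modes of a pair changes the sign of its weight and inverts its phase. The case $j=2$ then shows that two pairs with the same weight have the same phase.
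\end{proof}

\section{Computing reconstruction numbers}
\label{sec:main}

\subsection{Translations}

\begin{thm}\label{thm:translations}
Let $G$ be a finite abelian group of rank at most $r$, where $r\ge1$. Two configurations on $G$ with the same $(2r+2)$-deck are translates of each other. In particular, $\rho(G)\le2r+2$.
\end{thm}

The proof relies on the following alignment result, which is established in section~\ref{sec:alignment}.

\begin{thm}\label{thm:alignment}
In the setting of section~\ref{subsec:covariants}, for every prime $p$ there exists $t_p\in G_p$ such that $\theta_p(y)=y(t_p)$ for all $y\in Y_p$.
\end{thm}

\begin{proof}[Proof of theorem~\ref{thm:translations}]
Set $t:=\sum_pt_p$ and replace $g$ by $\tau_{-t}g$. This does not change its deck, and it divides the phase of a $p$-pair of weight $y$ by $y(t)=y(t_p)$. We may therefore assume that
\begin{equation}\label{eq:aligned}
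\xi(s)=\xi(s')\quad\text{for every prime $p$ and every $p$-pair $(s,s')$}.
\end{equation}
We claim that now $f=g$.

Let $p$ divide $N$, and let $a\in\ZZ_N^\times$ be congruent to $1$ modulo the part of $N$ prime to $p$. For each $s\in\Sigma$, the pair $(as,s)$ is a $p$-pair, so $\sigma_a$ fixes $\xi(s)$ by~\eqref{eq:galois-xi} and~\eqref{eq:aligned}. As $p$ varies, these elements $a$ generate $\ZZ_N^\times$. Hence $\xi(s)$ is rational, which means that $\xi(s)=\pm1$.

Fix a colour $c$ and set
\begin{equation*}
\Psi:=\{\chi_{2'};\ (c,\chi)\in\Sigma,\ \xi(c,\chi)=-1\}.
\end{equation*}
By~\eqref{eq:aligned} with $p=2$, a mode $(c,\chi)\in\Sigma$ satisfies $\xi(c,\chi)=-1$ if and only if $\chi_{2'}\in\Psi$. The inversion formula gives
\begin{equation*}
\tfrac12(f_c-g_c)=\Pi_\Psi f_c .
\end{equation*}
The left-hand side takes its values in $\{0,\pm\frac12\}$. By lemma~\ref{lem:integrality}, these values have odd denominators. They are therefore zero.
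\end{proof}

\subsection{Translations and inversion}

\begin{thm}\label{thm:inversion}
Let $G$ be a finite abelian group of rank at most $r$, where $r\ge1$. If two configurations $f$, $g$ on $G$ have the same symmetric $(4r+4)$-deck, then $g$ is a translate of $f$ or of $f^-$. In particular, $\rho^\pm(G)\le4r+4$.
\end{thm}

\begin{proof}
Let $\mm$, $\mm'$ be invariant monomials of degree at most $2r+2$. As in~\cite{DOADK}, we use the identity
\begin{equation*}
\Im(\mm)\Im(\mm')=\Re(\mm)\Re(\mm')-\Re(\mm\mm').
\end{equation*}
By lemma~\ref{lem:dictionary}, its right-hand side takes the same value at $f$ and at $g$. The real vectors $u=(\Im\mm(f))_\mm$ and $v=(\Im\mm(g))_\mm$ thus satisfy $u\otimes u=v\otimes v$, so that $v=\pm u$. As the real parts also agree, $g$ has the same $(2r+2)$-deck as $f$ or as $f^-$. Theorem~\ref{thm:translations} concludes the proof.
\end{proof}

That the inversion at most doubles the required order is a known principle (see~\cite{PRS03,Man11}). The next result, proved in appendix~\ref{sec:extremal}, shows that the doubling does occur.

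\begin{thm}\label{thm:optimal}
For every $r\ge1$, there are finite abelian groups $G$ and $G'$ of rank $r$ such that $\rho(G)=2r+2$ and $\rho^\pm(G')=4r+4$.
\end{thm}

\begin{rem}
It is observed in~\cite{DOADK} that certain products $\Im(\mm)\Im(\mm')$ cannot be dropped from a generating set of $\OO(2)$-invariants. The examples for $\rho^\pm$ exploit the same phenomenon.
\end{rem}

\section{Alignment procedure}
\label{sec:alignment}

We keep the setting of section~\ref{subsec:covariants} and assume $\Sigma\ne\emptyset$, since otherwise there is nothing to prove. We fix a prime $p$ and write $Y=Y_p$ and $\theta=\theta_p$. Every character of a subgroup of $\Gh_p$ has the form $y\mapsto y(t_p)$ with $t_p\in G_p$. Our task is thus to extend $\theta$ to a character of the group generated by $Y$.

For $s\in\Sigma$, set
\begin{equation*}
\eta(s):=w(s)_p,\qquad C_s:=\langle2\eta(s)\rangle\subset\Gh_p .
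\end{equation*}
If $p$ is odd, $C_s$ is generated by $\eta(s)$. The weight of a $p$-pair $(s,s')$ is $\eta(s)-\eta(s')$. For an integer $a$ prime to $p$, let $[a]\in\ZZ_N^\times$ be congruent to $a$ modulo the $p$-part of $N$ and to $1$ modulo the remaining part. If $a$ and $b$ are prime to $p$, then $([a]s,[b]s)$ is a $p$-pair, and
\begin{equation}\label{eq:orbit-pair}
\theta\bigl((a-b)\eta(s)\bigr)=\xi([a]s)/\xi([b]s).
\end{equation}
Every even integer is a difference of two integers prime to $p$. Hence $C_s\subset Y$.

We first treat the cyclic groups $C_s$. The following lemma deals with the obstruction met in example~\ref{ex:Z6}.

\begin{lem}\label{lem:companion}
Let $p=3$. Suppose that all the $\eta(s)$ lie in a cyclic group $C=\langle\eta(s_0)\rangle\ne0$, where $s_0\in\Sigma$. Then there is a $3$-pair $(s,s')$ with $\eta(s)\notin3C$ and $\eta(s')\in3C$.
\end{lem}

\begin{proof}
Let $c$ be the colour of $s_0$. Let $H_0\subset H$ be the subgroups of $G_3$ annihilated by $C$ and by $3C$ respectively, so that $[H:H_0]=3$. By~\eqref{eq:fourier}, $f_c$ is invariant under $H_0$. Let $u$ be the average of the translates of $f_c$ by $H$. Each value $u(x)$ is the mean of three values of $f_c$, one of which is $f_c(x)$. Moreover, $u$ is obtained from $f_c$ by keeping the terms of~\eqref{eq:fourier} with $\chi_3\in3C$.

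Suppose that the required pair does not exist, and set
\begin{equation*}
\Psi:=\{\chi_{3'};\ (c,\chi)\in\Sigma,\ \chi_3\in3C\}.
\end{equation*}
A mode $(c,\chi)\in\Sigma$ then satisfies $\chi_3\in3C$ if and only if $\chi_{3'}\in\Psi$. Hence $u=\Pi_\Psi f_c$. The values of $u$ lie in $\frac13\ZZ$, so they are integers by lemma~\ref{lem:integrality}. But the mean of three elements of $\{0,1\}$ is an integer only when they are equal. Thus $u=f_c$, which contradicts $\eta(s_0)\notin3C$.
\end{proof}

\begin{lem}\label{lem:cyclic}
For every $s\in\Sigma$, the restriction of $\theta$ to $C_s$ is a character.
\end{lem}

\begin{proof}
For $y,y'\in C_s$, set $\delta(y,y'):=\theta(y+y')\theta(y)^{-1}\theta(y')^{-1}$. If $r\ge2$, then $\delta=1$ by~\eqref{eq:short} with $j=3$.

Assume now that $r=1$, so that $\Gh_p$ is cyclic. Choose $s_0\in\Sigma$ such that $\eta:=\eta(s_0)$ has the largest possible order. Every $C_s$ is contained in $C:=C_{s_0}$, so it is enough to treat $C$, and we may assume $C\neq0$. Write $y=m\eta$ and $y'=m'\eta$, with $m$ and $m'$ even. If there is an integer $b$ such that $b$, $b+m$ and $b+m+m'$ are prime to $p$, then~\eqref{eq:orbit-pair} gives
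\begin{equation*}
\theta(y')\theta(y)=\frac{\xi([b+m+m']s_0)}{\xi([b+m]s_0)}\cdot\frac{\xi([b+m]s_0)}{\xi([b]s_0)}=\theta(y+y').
\end{equation*}
For $p=2$, we can take $b=1$. For $p\ge5$, a suitable $b$ exists because at most three residues are excluded. For $p=3$, it exists unless $m\equiv m'\not\equiv0\pmod 3$.

It remains to consider $p=3$ and $y\equiv y'\not\equiv0$ modulo $3C$. We already know that $\theta(x+e)=\theta(x)\theta(e)$ for $x\in C$ and $e\in3C$. Hence $\delta(y,y')$ depends only on the classes of $y$ and $y'$ in the group $C/3C$, which has order three. Also $\delta(-y,-y')=\delta(y,y')^{-1}$. It is therefore enough to find one couple $y\equiv y'\not\equiv0$ with $\delta(y,y')=1$.

Let $(s,s')$ be given by lemma~\ref{lem:companion}, and take $y=\eta(s)-\eta(s')$ and $y'=\eta(s)$. Then $y$, $y'$ and $y+y'$ are the weights of the $3$-pairs $(s,s')$, $([2]s,s)$ and $([2]s,s')$. The third phase is the product of the first two, so $\delta(y,y')=1$.
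\end{proof}

To glue these characters, we use two standard facts on a finite abelian $p$-group $P$ of rank at most $r$. Its subgroups have rank at most $r$. Any generating set of $P$ contains a generating subset of size at most $r$, obtained by extracting a basis of $P/pP$. The number $r+1$ in~\eqref{eq:short} plays the same role here as the Helly dimension in~\cite{DS11}.

\begin{proof}[Proof of theorem~\ref{thm:alignment}]
\emph{Step 1: the group $E:=\sum_{s\in\Sigma}C_s$.} We can write $E=C_{s_1}+\dotsb+C_{s_j}$ with $j\le r$. By lemma~\ref{lem:cyclic}, the map $(e_1,\dotsc,e_j)\mapsto\prod_i\theta(e_i)$ is a character of $\bigoplus_iC_{s_i}$. By~\eqref{eq:short}, it equals $1$ when $\sum_ie_i=0$. It therefore defines a character $\Theta$ of $E$. If $y\in Y\cap E$, write $y=\sum_ie_i$ and apply~\eqref{eq:short} to $-y,e_1,\dotsc,e_j$. This gives
\begin{equation}\label{eq:on-E}
\theta=\Theta\quad\text{on }Y\cap E .
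\end{equation}
If $p$ is odd, then $Y\subset E$ and the proof is complete. From now on, $p=2$.

\emph{Step 2: odd multiples.} Let $y\in Y$ be the weight of $(s,s')$. Then $2y=2\eta(s)-2\eta(s')\in E$. If $a$ is odd, $ay$ is the weight of $([a]s,[a]s')$, so $ay\in Y$. By~\eqref{eq:orbit-pair} and~\eqref{eq:on-E},
\begin{equation*}
\theta(ay)=\frac{\xi([a]s)}{\xi(s)}\cdot\frac{\xi(s)}{\xi(s')}\cdot\frac{\xi(s')}{\xi([a]s')}=\theta(y)\,\Theta\bigl((a-1)y\bigr).
\end{equation*}
Taking first $a=-1$ and then any odd $a$, we obtain
\begin{equation}\label{eq:odd-multiples}
\theta(y)^2=\Theta(2y),\qquad\theta(ay)=\theta(y)^a\quad(a\text{ odd}).
\end{equation}

\emph{Step 3: the group $F:=\langle Y\rangle$.} We have $2F\subset E\subset F$. Choose $y_1,\dotsc,y_m\in Y$ whose classes form a basis of the $\mathbb{F}_2$-vector space $F/E$. By the first identity in~\eqref{eq:odd-multiples}, $\Theta$ extends to a character of $F$ with $\Theta(y_i)=\theta(y_i)$. By the second, $\theta$ and $\Theta$ agree on all odd multiples of the $y_i$.

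Let $y\in Y$, and write $y=e+\sum_{i\in I}y_i$ with $e\in E$ and $I\subset\{1,\dotsc,m\}$. Let $F_I$ be generated by the $y_i$, $i\in I$. These elements are independent modulo $2F$, so $F/F_I$ has rank at most $r-|I|$. The image of $E$ in $F/F_I$ is thus generated by the images of at most $r-|I|$ of the groups $C_s$. Consequently,
\begin{equation*}
e=e_1+\dotsb+e_l+\sum_{i\in I}n_iy_i,\qquad l\le r-|I|,
\end{equation*}
where each $e_j$ lies in some $C_s$ and the $n_i$ are integers. Reduction modulo $E$ shows that the $n_i$ are even. Hence
\begin{equation*}
y=e_1+\dotsb+e_l+\sum_{i\in I}(n_i+1)y_i
\end{equation*}
is a sum of at most $r$ elements of $Y$ on which $\theta$ and $\Theta$ agree. By~\eqref{eq:short}, $\theta(y)=\Theta(y)$. Thus $\Theta$ extends $\theta$, as required.
\end{proof}

\section{Minimal decks for necklaces, crystals and planar sets}
\label{sec:applications}

The results of this section are collected in table~\ref{tab:orders}.

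\begin{table}[h]
\caption{Least order which determines every set of a given kind}
\label{tab:orders}
\begin{tabular}{llc}
\toprule
Sets & Group & Order\\
\midrule
Subsets of $\ZZ_n$, all $n$ & rotations & $4$\\
 & rotations and reflections & $8$\\
\midrule
Finite subsets of $\RR^d/\ZZ^d$ & translations & $2d+2$\\
 & translations and inversion & $4d+4$\\
\midrule
Finite subsets of $\RR^2$ & $\SO(2)$ & $4$\\
 & $\OO(2)$ & $8$\\
 & rigid motions & between $4$ and $7$\\
 & all isometries & between $8$ and $11$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Necklaces}

By~\cite{KK06}, for $n\ge2$ we have $\rho(\ZZ_n)\le3$ if and only if $n$ is a power of an odd prime, a product of at most three odd primes (not necessarily distinct), or one of $2,4,6,8,10$. The case $r=1$ of section~\ref{sec:main} gives the following.

\begin{cor}
We have $\rho(\ZZ_n)\le4$ for every $n$, with equality for every $n\ge2$ outside the above list. In particular, $\rho(\ZZ_n)=4$ for every even $n\ge12$. Moreover, $\max_n\rho^\pm(\ZZ_n)=8$.
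\end{cor}

\subsection{Periodic point sets}

A discrete subset of $\RR^d$ which is periodic under a given lattice is the same thing as a finite subset of the torus $\RR^d/\ZZ^d$. Colours may represent atomic species.

\begin{thm}\label{thm:torus}
A configuration on $\RR^d/\ZZ^d$ is determined up to translation by its $(2d+2)$-deck, and up to translation and inversion by its symmetric $(4d+4)$-deck. Both orders are optimal, even for a single colour.
\end{thm}

\begin{proof}
We pass to a finite quotient, in the spirit of~\cite{PRS03}. Let $f$, $g$ have the same $(2d+2)$-deck, and let $X=-X$ be a finite set containing all their supports. The group generated by $X$ has the form $\Gamma=\Gamma_0\oplus\ZZ^m$, where $\Gamma_0$ is a finite subgroup of the torus and so has rank at most $d$. For distinct large primes $q_1,\dotsc,q_m$, the group
\begin{equation*}
G:=\Gamma_0\oplus\ZZ_{q_1}\oplus\dotsb\oplus\ZZ_{q_m}
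\end{equation*}
has rank at most $d$, and the projection $\pi\colon\Gamma\to G$ is injective on $X-X$, hence on $X$. The images $\pi f$ and $\pi g$ are thus configurations on $G$.

A correlation of $\pi f$ at a tuple $(0,\bar x_2,\dotsc,\bar x_k)$ is the sum of the correlations of $f$ over all its lifts $(0,x_2,\dotsc,x_k)\in\Gamma^k$. So $\pi f$ and $\pi g$ have the same $(2d+2)$-deck, and they are translates by theorem~\ref{thm:translations}. This gives, for each colour, a bijection $\beta_c$ from the support of $f_c$ to that of $g_c$, such that $\pi(\beta_c(x)-x)$ depends on neither $c$ nor $x$. Since $\pi$ is injective on $X-X$, the same holds for $\beta_c(x)-x$. Thus $g$ is a translate of $f$.

For symmetric decks, the same argument applies with theorem~\ref{thm:inversion}, after replacing $f$ by $f^-$ if needed. Optimality follows from theorem~\ref{thm:optimal}, because every finite abelian group of rank $d$ embeds in the torus.
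\end{proof}

\begin{exa}
Three-dimensional point crystals with a given period lattice are determined up to translation by their correlations of order at most $8$. Order $7$ is not sufficient.
\end{exa}

\subsection{Planar sets}

Given a group of isometries of the plane, the $k$-deck of a finite set $A$ is the multiset of the orbits of the tuples in $A^j$, for $1\le j\le k$. Rigid motions are understood to preserve orientation.

\begin{thm}
A finite subset of $\RR^2$ is determined, up to the group considered,
\begin{enumerate}
\item by its $4$-deck for $\SO(2)$ and by its $8$-deck for $\OO(2)$, and these orders are optimal;
\item by its $7$-deck for rigid motions and by its $11$-deck for the full isometry group.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The $1$-deck tells whether the origin belongs to the set. In polar coordinates, the other points form a configuration on the circle, coloured by their radii. Theorem~\ref{thm:torus} applies with $d=1$.

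(2) Let $k=4$ or $k=8$ according to the group, and let $A$, $B$ be nonempty sets with the same $(k+3)$-deck. Denote by $R(K)$ and $o(K)$ the radius and centre of the smallest closed disc containing a finite set or tuple $K$. By Helly's theorem, $R(A)$ is the maximum of $R(K)$ over $K\in A^3$. Hence $R(A)=R(B)$, and the number $\nu\ge1$ of triples attaining this maximum is the same for both sets. Each such triple of $A$ satisfies $o(K)=o(A)$, because the smallest disc containing $K$ is unique.

To each tuple $(K,x_1,\dotsc,x_j)\in A^{3+j}$ with $j\le k$ and $R(K)=R(A)$, associate the orbit of $(x_i-o(K))_i$ under $\SO(2)$, respectively $\OO(2)$. It depends only on the orbit of the tuple under the group considered. The multiset obtained consists of $\nu$ copies of the $k$-deck of $A-o(A)$. Thus $A-o(A)$ and $B-o(B)$ have the same $k$-deck, and (1) applies.
\end{proof}

\begin{rem}
The extremal sets of appendix~\ref{sec:extremal}, with $r=1$, can be placed on the unit circle. They have at least three points, so an isometry between two of them fixes the origin. This gives the lower bounds in the last two lines of table~\ref{tab:orders}.
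\end{rem}

\section{Conclusion}

We have found the exact correlation order needed to reconstruct all subsets of all finite abelian groups of a given rank, with and without inversion. In rank one, this proves Pebody's conjecture and completes the solution of the necklace reconstruction problem.

The assumption that the values are $0$ or $1$, rather than arbitrary integers, is used exactly twice. At the prime $3$, it produces the additional harmonic component of lemma~\ref{lem:companion}. At the prime $2$, it removes the signs which survive the alignment.

We do not know whether the planar bounds $7$ and $11$ are optimal. The method also requires harmonic components of complex dimension one, so it does not address finite sets under $\SO(3)$.

\appendix

\section{Extremal configurations}
\label{sec:extremal}

For $r=1$, sets with equal $3$-decks built from several coprime factors already appear in~\cite{KK06,Peb07}. The construction below follows the same principle in any rank, and is arranged to behave well under inversion.

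Fix an odd prime $p$ and distinct primes $q_0,\dotsc,q_r\ge5$, different from $p$. The group
\begin{equation*}
H:=\ZZ_p^r\oplus\ZZ_{q_0}\oplus\dotsb\oplus\ZZ_{q_r}
\end{equation*}
has rank $r$, and its elements are written $(x,v)$. Consider the linear forms $\ell_i(x):=x_i$, for $1\le i\le r$, and $\ell_0:=-\ell_1-\dotsb-\ell_r$. For $a=(a_0,\dotsc,a_r)\in\ZZ_p^{r+1}$, define a configuration $f^a$ with colours $0,\dotsc,r$ by
\begin{equation*}
f_i^a(x,v)=1\iff
\begin{cases}
v_i=\pm1 &\text{when }\ell_i(x)=a_i,\\
v_i=\pm2 &\text{when }\ell_i(x)\ne a_i.
\end{cases}
\end{equation*}
Set $|a|:=a_0+\dotsb+a_r\in\ZZ_p$ and $\zeta:=e^{2\pi i/p}$.

\begin{lem}\label{lem:extremal}
\leavevmode
\begin{enumerate}
\item We have $(f^a)^-=f^{-a}$, and $f^b$ is a translate of $f^a$ if and only if $|a|=|b|$.
\item For every invariant monomial $\mm$, there are $\kappa\in\RR$ and $J\in\ZZ_p$ such that $\mm(f^a)=\kappa\,\zeta^{J|a|}$ for all $a$. If $\deg\mm\le2r+1$, one can take $J=0$.
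\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is immediate. The support of $f_i^a$ projects onto the nonempty proper subset $\{\pm1,\pm2\}$ of $\ZZ_{q_i}$, which no nonzero translation preserves. A translation from $f^a$ to $f^b$ thus has the form $(x,0)$. Such a translation replaces $a$ by $a+(\ell_i(x))_i$, and the vectors $(\ell_i(x))_i$ are exactly those with sum zero.

(2) The function $f_i^a$ depends only on $(\ell_i(x),v_i)$. Its harmonic components therefore vanish except at the characters $(x,v)\mapsto\zeta^{j\ell_i(x)}\psi(v_i)$, with $j\in\ZZ_p$ and $\psi$ a character of $\ZZ_{q_i}$. For such a mode, $z_s(f^a)=\zeta^{ja_i}z_s(f^0)$. This component also vanishes if $j\ne0$ and $\psi$ is trivial, since exactly two values of $v_i$ are allowed for each $x$.

Set $\kappa:=\mm(f^0)$, which is real because $(f^0)^-=f^0$. If $\kappa=0$, take $J=0$. Otherwise, let $J_i$ be the sum of the indices $j$ over the factors of colour $i$. Invariance gives $\sum_iJ_i\ell_i=0$, so all the $J_i$ have a common value $J$, and $\mm(f^a)=\kappa\zeta^{J|a|}$.

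Suppose that $J\ne0$. Each colour $i$ then has a factor with $j\ne0$, hence with $\psi$ nontrivial. By~\eqref{eq:diophantine}, some other factor is nontrivial on $\ZZ_{q_i}$, and it must also have colour $i$. Therefore $\deg\mm\ge2(r+1)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:optimal}]
In view of theorems~\ref{thm:translations} and~\ref{thm:inversion}, only the lower bounds are needed. We first allow colours. If $|a|\ne|b|$, lemmas~\ref{lem:dictionary} and~\ref{lem:extremal} show that $f^a$ and $f^b$ have the same $(2r+1)$-deck and are not translates.

For the inversion, take a second copy $(H',h^{a'})$ of the construction, using a disjoint set of primes $p',q_0',\dotsc,q_r'$. The group $H\oplus H'$ has rank $r$. Pulling back $f^a$ and $h^{a'}$ to it gives a configuration $F^{a,a'}$ with $2r+2$ colours. On this family, an invariant monomial either vanishes or equals a positive constant times $\mm(f^a)\,\mm'(h^{a'})$, where $\mm$ and $\mm'$ are invariant and their degrees add up to its degree. Its real part is thus a constant multiple of
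\begin{equation*}
\cos2\pi\Bigl(\frac{J|a|}{p}+\frac{J'|a'|}{p'}\Bigr).
\end{equation*}
If the degree is at most $4r+3$, we can take $J=0$ or $J'=0$. This expression then has the same value for $(|a|,|a'|)=(1,1)$ and for $(|a|,|a'|)=(1,-1)$. The two configurations have the same symmetric $(4r+3)$-deck. By lemma~\ref{lem:extremal}, they are not related by a map $x\mapsto t\pm x$, since $(1,-1)\ne\pm(1,1)$ in $\ZZ_p\oplus\ZZ_{p'}$.

It remains to remove the colours. Let $f$ be a configuration on a group $L$ of rank $r$, with nonempty colours $1,\dotsc,m$. Choose a prime $q>2m$ not dividing $|L|$, and set
\begin{equation*}
A(f):=\{(x,\pm c);\ 1\le c\le m,\ f_c(x)=1\}\subset L\oplus\ZZ_q .
\end{equation*}
The rank is unchanged, and $A(f^-)=-A(f)$. Splitting the sum over translations according to their component in $\ZZ_q$ expresses each correlation of $A(f)$ as a fixed sum of correlations of $f$ of the same order. Equality of decks, and of symmetric decks, is therefore preserved. Finally, $A(f)$ projects onto the nonempty proper subset $\{\pm1,\dotsc,\pm m\}$ of $\ZZ_q$. A translation from $A(f)$ to $A(g)$ thus has zero component in $\ZZ_q$, and it carries $f$ to $g$. Applying this to the two pairs above, and to their inverses, completes the proof.
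\end{proof}

\begin{exa}
For $r=1$, the construction gives $\rho^\pm(\ZZ_n)=8$ for $n=3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$.
\end{exa}

\begin{rem}\label{rem:multisets}
Multisets behave differently (see~\cite{Peb04} for the full answer). Take $p=2$ in the definition of $H$, and consider, for a large integer $K$, the positive integer-valued functions
\begin{equation*}
K+\sum_{i=0}^r(-1)^{\ell_i(x)+a_i}\bigl(q_i\mathbf{1}_{v_i=0}-1\bigr).
\end{equation*}
They are not translates when their values of $|a|$ differ. An invariant monomial which detects $|a|$ must contain an odd number of factors from each of the $r+1$ summands. A single factor cannot be trivial on $\ZZ_{q_i}$, so at least three are needed from each, and the degree is at least $3r+3$.
\end{rem}

\end{document}
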